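# The invariance principle under Hannan's condition: all limit processes, and a criterion for the Brownian sheet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Volný and Wang proved that the partial sums of a function of an i.i.d. field on $\mathbb Z^d$ converge to a Brownian sheet under Hannan's condition. We determine the limit for every action with a commuting filtration, in every dimension, assuming only a second moment. It is a sum of products of independent Brownian sheets, indexed by the partitions of $\{1,\dots,d\}$, and every such sum occurs. For ergodic actions we compute its law from the field and give a necessary and sufficient condition for it to be a Brownian sheet. This solves a problem posed by Giraudo, Lesigne and Volný.

## 1. Introduction

### Setting

Let $d\ge2$, let $(T_i)_{i\in\mathbb Z^d}$ be a measure-preserving action on $(\Omega,\mathcal A,\mathbb P)$, and put $U_ig=g\circ T_i$. Let $\mathcal F_i=T_i^{-1}\mathcal F_0$ be an increasing filtration which is *commuting*:
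$$E(E(g\mid\mathcal F_i)\mid\mathcal F_j)=E(g\mid\mathcal F_{i\wedge j}).$$
Without loss of generality $\mathcal A=\bigvee_i\mathcal F_i$. Put
$$\mathcal F^q_l=\bigvee_{i_q\le l}\mathcal F_i,\qquad E^q_l=E(\cdot\mid\mathcal F_l^q),\qquad P^q_l=E^q_l-E^q_{l-1},\qquad P_i=\prod_{q=1}^dP^q_{i_q}.$$
The operators $E_l^q$ commute, $E(\cdot\mid\mathcal F_i)=\prod_qE^q_{i_q}$, and $U_jE^q_l=E^q_{l+j_q}U_j$. A function $g$ with $P_0g=g$ is an *orthomartingale difference*.

Hannan's condition for $f\in L^2$ is
$$f=\sum_iP_if,\qquad \sum_i\|P_0U_if\|_2<\infty.\tag{H}$$
The first equality is automatic for centred functions of an i.i.d. field. Set
$$D=\sum_iP_0U_if,\qquad \sigma=\|D\|_2,\qquad W_n^f(t)=|n|^{-1/2}\sum_{\mathbf 1\le i\le\lfloor n\cdot t\rfloor}U_if,$$
where $|n|=n_1\cdots n_d$.

We write $n\to\infty$ for $\min_q n_q\to\infty$, $[N]$ for $\{1,\dots,N\}$, and $\operatorname{Av}$ for the average over a finite set. For $J\subset[d]$, let $\mathcal I_J$ be the $\sigma$-field of sets invariant under all $T_{e_q}$, $q\in J$, and let $\mathcal I_q=\mathcal I_{\{q\}}$.

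### Previous results

Volný and Wang [VW] proved that (H) implies $W_n^f\Rightarrow\sigma\mathbb B$, with $\mathbb B$ a standard Brownian sheet, when the filtration is generated by an i.i.d. field. By [V15, CDV, G], it suffices that one generator $T_{e_q}$ be ergodic. The same ergodicity hypothesis is used with other projective conditions in [G, CDM]. Ergodicity of the whole action does not suffice [WW].

Without an ergodic generator, the following was known.

* Volný [V19] showed that normalized orthomartingale sums always converge to some mixture of normal laws, and gave a functional version. The proof of the central limit theorem for $d>2$ was completed in [V26].
* Giraudo, Lesigne and Volný [GLV] found the limit laws when $D$ is measurable for the *product factor* $\mathcal P=\bigvee_q\mathcal I_{[d]\setminus\{q\}}$. For $d=2$ they also gave a sufficient condition for normality, and an entropy criterion for the existence of a non-normal example. Extensions of these two criteria to $d\ge3$ are stated in [V26]; see Example 2 below.

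Which laws occur when $D\perp L^2(\mathcal P)$ is left open in [GLV], even for $d=2$. The question is posed again in [V26], for general $D$ as well.

### New results

For $\emptyset\ne J\subset[d]$, let $K_J$ be the set of *labelled partitions* $\kappa=\{(L_1,k_1),\dots,(L_r,k_r)\}$, where the sets $L_j$ partition $J$ and $k_j\in\mathbb N$. Put $K=K_{[d]}$. Let $B^L_k$ be independent standard Brownian sheets on $\mathbb R_+^L$. For $a\in\ell^2(K)$ define
$$\mathbb W_a(t)=\sum_{\kappa\in K}a(\kappa)\prod_{(L,k)\in\kappa}B^L_k(t_L).$$
The terms are orthogonal, and each is a martingale in every coordinate. By Cairoli's inequality the series converges in $L^2(\Omega;C[0,1]^d)$.

**Theorem A (all limits).** *Under (H), $W_n^f\Rightarrow\mathbb W_\alpha$ in the Skorokhod space on $[0,1]^d$ as $n\to\infty$. Here $\alpha$ is a random element of $\ell^2(K)$, independent of the sheets, and $E\|\alpha\|^2=\sigma^2$. If the action is ergodic, $\alpha$ can be taken to be a deterministic $a$.*

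*Conversely, every $\mathbb W_a$ is the limit for some ergodic action and some orthomartingale difference $f$. One can even require $E(f\mid\mathcal P)=0$.*

We compute the limit from two kinds of data.

First, let $p=(p_1,\dots,p_d)$ be a $d$-tuple of pairings of $[m]$. For bounded $g$, put
$$c_p(g)=\lim_{N\to\infty}\operatorname{Av}E\prod_{l=1}^mU_{i^l}g.$$
The average is over all $i^1,\dots,i^m\in[N]^d$ such that $i^l_q=i^{l'}_q$ whenever $\{l,l'\}\in p_q$. The limit exists by (T2) below. Put $D^M=P_0(D1_{\{|D|\le M\}})$.

Second, let $\emptyset\ne J\subsetneq[d]$. For $y,y'\in\mathbb Z^{J^c}\subset\mathbb Z^d$ put
$$\Gamma_J(y,y')=E(U_yD\cdot U_{y'}D\mid\mathcal I_J),\qquad G_N^J=N^{-|J^c|}\big(\Gamma_J(y,y')\big)_{y,y'\in[N]^{J^c}}.$$
Let $\gamma_k(G)$ denote the $k$-th largest eigenvalue of $G$. Let $a_J$ be the Hilbert–Schmidt matrix $(a(\kappa\cup\kappa'))_{\kappa\in K_J,\,\kappa'\in K_{J^c}}$, with singular values $s_1(a_J)\ge s_2(a_J)\ge\cdots$.

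**Theorem B (identification).** *Assume (H), let the action be ergodic, and let $\mathbb W_a$ be the limit.*

*(i) The limits $c_p(D)=\lim_Mc_p(D^M)$ exist, and*
$$E\prod_{l=1}^m\mathbb W_a(t^l)=\sum_pc_p(D)\prod_{q=1}^d\prod_{\{l,l'\}\in p_q}\min(t^l_q,t^{l'}_q).$$
*Two such fields have the same limit process in law if and only if all their numbers $c_p$ agree.*

*(ii) For all $J$ and $k$, $\gamma_k(G^J_N)\to s_k(a_J)^2$ in $L^1$.*

For $d=2$, the singular value decomposition shows that the limit is
$$\sigma_0\mathbb B(t_1,t_2)+\sum_ks_kB_k(t_1)B_k'(t_2),\qquad s_k^2=\lim_N\gamma_k(G_N^{\{1\}}),\quad\sigma_0^2=\sigma^2-\sum_ks_k^2,$$
where the sheet $\mathbb B$ and the Brownian motions $B_k,B'_k$ are independent. So the limit laws in the ergodic two-dimensional central limit theorem are exactly those with characteristic function $e^{-\sigma_0^2\theta^2/2}\prod_k(1+s_k^2\theta^2)^{-1/2}$, where $\sum_k s_k^2<\infty$.

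**Theorem C (Brownian limit).** *Assume (H) and let the action be ergodic. The following are equivalent.*

*(a) $W_n^f\Rightarrow\sigma\mathbb B$.*

*(b) $W_n^f(\mathbf 1)$ converges to a normal law, possibly degenerate.*

*(c) For every $\emptyset\neq J\subsetneq[d]$, $\ \operatorname{Av}_{y,y'\in[N]^{J^c}}\|\Gamma_J(y,y')\|_1\to0$ as $N\to\infty$.*

This gives the exact replacement for the independence hypothesis of [VW]. Let
$$\mathcal N_J=\{g\in L^2(\mathcal I_{J^c}):P_0^qg=g\text{ for all }q\in J\}.$$

**Corollary D.** *For an ergodic action, $W_n^f\Rightarrow\sigma\mathbb B$ for every $f$ satisfying (H) if and only if, for every $\emptyset\ne J\subsetneq[d]$, at least one of $\mathcal N_J$ and $\mathcal N_{J^c}$ is $\{0\}$.*

In particular, it suffices that for each $J$ one of $\mathcal I_J,\mathcal I_{J^c}$ be trivial. This contains the case of an ergodic generator, and hence the theorem of [VW].

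*Example 1.* Let $\mathbb Z^3$ act by shifts on three independent i.i.d. arrays $(\varepsilon_{i_1i_2})$, $(\varepsilon'_{i_2i_3})$, $(\varepsilon''_{i_1i_3})$, with the natural filtration. No generator is ergodic, but $\mathcal I_J$ is trivial when $|J|=2$. So (H) always gives a Brownian sheet.

*Example 2.* Let $d=3$ and $U_if=\varepsilon_{i_1}\varepsilon'_{i_2i_3}$, with independent standard normal variables. The limit $B(t_1)B'(t_2,t_3)$ is not Gaussian. Yet $T_{e_2}$ acts trivially on $\mathcal P=\sigma(\varepsilon)$, and $E(f\mid\mathcal F^2_{-1}\vee\mathcal P)=0$. Thus $\mathcal P$ does not govern normality for $d\ge3$. In particular, Theorem 2 and Proposition 3 of the preprint [V26] cannot hold as stated for $d=3$. We do not use them.

The proof shows that the limit is invariant under rotations of $L^2(\mathbb R_+)$ in each coordinate, and then applies Kallenberg's representation theorem. The main step is an ergodic theorem for quadratic variations that is uniform in the other coordinates. The role of such a statement was recognized in [V19, Lemma 8]. We derive a stronger form from the convergence of multiple ergodic averages.

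## 2. Results used

Besides textbook facts, we use three theorems.

**(T1) Approximation and tightness** ([VW, Proposition 3.2, and the proof of Theorem 5.1 with the remark following it]; see also [G]). For any action and filtration as above, (H) implies $\sup_t|W_n^f(t)-W_n^D(t)|\to0$ in probability. Moreover, for every $\epsilon>0$,
$$\lim_{\delta\to0}\limsup_{n\to\infty}\mathbb P\Big(\sup_{|s-t|<\delta}|W_n^D(s)-W_n^D(t)|>\epsilon\Big)=0.$$

So it suffices to study the finite-dimensional distributions of $W_n^D$. We use (H) only here. Our theorems therefore hold for every $f$ having such an approximation by an orthomartingale difference $D\in L^2$, for instance under the Maxwell–Woodroofe condition of [G].

For integer boxes $B$, write $B\to\infty$ when the shortest side tends to infinity, the position being arbitrary.

**(T2) Multiple ergodic averages** (Austin [A, Theorem 1.1], extending Tao [T]). If $g_1,\dots,g_m\in L^\infty$ and $\lambda_l:\mathbb Z^s\to\mathbb Z^d$ are homomorphisms, then $\operatorname{Av}_{x\in B}\prod_lU_{\lambda_l(x)}g_l$ converges in $L^2$ as $B\to\infty$.

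This is Austin's theorem for the commuting actions $x\mapsto T_{\lambda_l(x)}$, on the standard factor generated by the $g_l$.

Let $\eta_k^L$ be the white noise of $B^L_k$. Define
$$\Xi_a(h_1\otimes\dots\otimes h_d)=\sum_\kappa a(\kappa)\prod_{(L,k)\in\kappa}\eta^L_k\Big(\bigotimes_{q\in L}h_q\Big),$$
and extend to $L^2(\mathbb R_+^d)$ by linearity and continuity. Then $\mathbb W_a(t)=\Xi_a(1_{(0,t]})$. By orthogonality and hypercontractivity,
$$\|\Xi_a(h)\|_2=\|a\|\,\|h\|_2,\qquad\|\Xi_a(h)\|_w\le C_{w,d}\|a\|\,\|h\|_2\quad(w<\infty).\tag{1}$$

**(T3) Separately rotatable functionals** (Kallenberg [K95]; [K05, Chapter 8]). Let $X$ be a random linear functional on $L^2(\mathbb R_+)^{\otimes d}$, continuous in probability. Suppose that $X\circ(O_1\otimes\dots\otimes O_d)$ has the law of $X$ for all orthogonal operators $O_q$. Then $X$ has the law of $\Xi_\alpha$ for some random $\alpha\in\ell^2(K)$ independent of the noises.

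This is Kallenberg's formula $Xh=\sum_\pi(\bigotimes_{L\in\pi}\eta_L)(\alpha_\pi\otimes h)$, written in an orthonormal basis.

## 3. Quadratic variations and moments

Real intervals are bounded and of the form $(u,v]$, and rectangles are products of such intervals. For $0\le r\le d$ let
$$\mathcal M_r=\{g\in L^\infty:P^q_0g=g\text{ for }q\le r\},\qquad\Lambda_r=\{j\in\mathbb Z^d:j_1=\dots=j_r=0\}.$$
The space $\mathcal M_r$ is invariant under $U_j$ for $j\in\Lambda_r$.

Let $\mathcal S_r$ consist of the finite sums $\varphi=\sum_lg_l1_{R_l}$, with $g_l\in\mathcal M_r$ and rectangles $R_l\subset(0,\infty)^r$. For $n\in\mathbb N^r$ put
$$X_n(\varphi)=|n|^{-1/2}\sum_{i\in\mathbb N^r}U_{(i,0)}\big[\varphi(i_1/n_1,\dots,i_r/n_r)\big].$$
For $r=0$ this means $\mathcal S_0=L^\infty$ and $X_n(\varphi)=\varphi$. Burkholder's inequality, applied in each of the $r$ directions, gives
$$\sup_n\|X_n(\varphi)\|_w<\infty\qquad(w<\infty).\tag{2}$$
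When $r\ge1$ is fixed, we write $n=(n',n_r)$ and $A_\Delta g=\operatorname{Av}_{j\in\Delta\cap\mathbb Z}U_{je_r}g$.

**Lemma 1.** *Fix $r$ and intervals $\Delta_1,\dots,\Delta_m\subset(0,\infty)$. Consider a sequence of tuples $(N,F_1,\dots,F_m)$ such that $N\to\infty$, $P_0^rF_l=F_l$, and the $F_l$ are bounded in every $L^w$, $w<\infty$. Suppose that*
$$\delta:=\sum_{l,l':\,\Delta_l\cap\Delta_{l'}\neq\emptyset}\big\|A_{N(\Delta_l\cap\Delta_{l'})}(F_lF_{l'})-E(F_lF_{l'}\mid\mathcal I_r)\big\|_2\to0 .$$
*Put $Y_l=N^{-1/2}\sum_{j\in N\Delta_l}U_{je_r}F_l$ and $C_{ll'}=|\Delta_l\cap\Delta_{l'}|\,E(F_lF_{l'}\mid\mathcal I_r)$. Then, for $\theta\in\mathbb R^m$,*
$$\big\|E^r_0e^{\mathrm i\theta\cdot Y}-e^{-\theta^\top C\theta/2}\big\|_1\to0,\tag{3}$$
*and, summing over the pairings $\pi$ of $[m]$,*
$$E\prod_lY_l-E\sum_\pi\prod_{\{l,l'\}\in\pi}C_{ll'}\to0.\tag{4}$$

*Proof.* We use McLeish's product argument [M]. The variables
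$$\xi_j=N^{-1/2}\sum_l\theta_l1_{\Delta_l}(j/N)U_{je_r}F_l,\qquad j\ge1,$$
are martingale differences for $(\mathcal F_j^r)$. Put
$$V=\theta^\top C\theta=\int E\Big(\big(\textstyle\sum_l\theta_l1_{\Delta_l}(t)F_l\big)^2\Bigm|\mathcal I_r\Big)dt\ge0.$$
The mean ergodic theorem for $T_{-e_r}$ shows that $V$ is $\mathcal F^r_0$-measurable. By hypothesis, $EV$ is bounded, $\sum_j\xi_j^2-V\to0$ in $L^2$, and $\sum_jE|\xi_j|^3\to0$.

Fix $R>1$ and let
$$\Pi=\prod_j\Big(1+\mathrm i\xi_j1_{\{\sum_{k<j}\xi_k^2\le R\}}\Big).$$
Then $E^r_0\Pi=1$. Also $|\Pi|^2\le e^R(1+\max_j\xi_j^2)$, so $\Pi$ is bounded in $L^2$. For real $x$ we have $e^{\mathrm ix}=(1+\mathrm ix)e^{-x^2/2+b(x)}$ with $|b(x)|\le|x|^3$. Hence
$$1_{\{V\le R-1\}}\big(e^{\mathrm i\theta\cdot Y}-\Pi e^{-V/2}\big)\to0$$
in probability, and therefore in $L^1$. Applying $E_0^r$, the upper limit in (3) is at most $2\sup EV/(R-1)$. Letting $R\to\infty$ proves (3).

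Every subsequence has a further subsequence along which $C$ converges in law to some $C^\infty$. Along it, by (3), $Y$ converges in law to a centred Gaussian vector with random covariance $C^\infty$. All moments of $Y$ and $C$ are bounded, so Wick's formula gives (4). ∎

**Proposition 2.** *The following hold for all $s\ge0$, with $B$ ranging over boxes in $\mathbb Z^s$.*

*$(\mathrm A_r)$, $0\le r\le d$. For $\varphi_1,\dots,\varphi_m\in\mathcal S_r$ and homomorphisms $\lambda_l:\mathbb Z^s\to\Lambda_r$, the quantity*
$$\operatorname{Av}_{x\in B}E\prod_{l=1}^mU_{\lambda_l(x)}X_n(\varphi_l)\tag{5}$$
*converges as $n,B\to\infty$ jointly.*

*$(\mathrm B_r)$, $1\le r\le d$. Let $\psi_1,\psi_2\in\mathcal S_{r-1}$, let $\lambda_1,\lambda_2:\mathbb Z^s\to\Lambda_r$ be homomorphisms, and put $Q_x=U_{\lambda_1(x)}X_{n'}(\psi_1)\cdot U_{\lambda_2(x)}X_{n'}(\psi_2)$. Then*
$$\operatorname{Av}_{x\in B}\|A_\Delta Q_x-E(Q_x\mid\mathcal I_r)\|_2^2\to0\qquad\text{as } n',B,|\Delta|\to\infty\text{ jointly}.$$

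*Proof.* Statement $(\mathrm A_0)$ follows from (T2). Assume $(\mathrm A_{r-1})$, for all $m$ and $s$.

*Proof of $(\mathrm B_r)$.* The quantity $\operatorname{Av}_{x\in B}E(A_\Delta Q_x\cdot A_{\Delta'}Q_x)$ has the form (5) at level $r-1$. It has four factors, and its box is $B\times(\Delta\cap\mathbb Z)\times(\Delta'\cap\mathbb Z)$. So it tends to a limit $\ell$ as $n',B,|\Delta|,|\Delta'|\to\infty$. Consequently
$$\operatorname{Av}_{x\in B}\|A_\Delta Q_x-A_{\Delta'}Q_x\|_2^2\to\ell-2\ell+\ell=0.$$
Given $\epsilon>0$, the left side is at most $\epsilon$ once all the sizes exceed some threshold. Fix such $n',B,\Delta$ and let $|\Delta'|\to\infty$. The mean ergodic theorem gives $(\mathrm B_r)$.

*Proof of $(\mathrm A_r)$.* By multilinearity, assume $\varphi_l=\psi_l\otimes1_{\Delta_l}$, where $\psi_l\in\mathcal S_{r-1}$ takes values in $\mathcal M_r$. Use the notation of Lemma 1 with $N=n_r$ and $F_l=U_{\lambda_l(x)}X_{n'}(\psi_l)$. Then (5) equals $\operatorname{Av}_xE\prod_lY_l$.

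By (2), the error in (4) is bounded uniformly in $n$ and $x$. Lemma 1 applies to arbitrary sequences of pairs $(n,x)$. Hence for each $\epsilon>0$ there is $\epsilon'>0$ such that the error is at most $\epsilon$ whenever $n_r\ge1/\epsilon'$ and $\delta\le\epsilon'$. By $(\mathrm B_r)$, $\operatorname{Av}_x\delta\to0$. Markov's inequality shows that the error averaged over $x$ tends to zero.

By $(\mathrm B_r)$, (2) and Hölder's inequality, we may next replace each $E(F_lF_{l'}\mid\mathcal I_r)$ by $A_{(0,n_r]}(F_lF_{l'})$. Write $\pi(l)$ for the pair containing $l$. Then (5) equals
$$\sum_\pi\Big(\prod_{\{l,l'\}\in\pi}|\Delta_l\cap\Delta_{l'}|\Big)\operatorname{Av}_{x\in B,\ y\in[n_r]^\pi}E\prod_lU_{\lambda_l(x)+y_{\pi(l)}e_r}X_{n'}(\psi_l)+o(1).\tag{6}$$
Each term converges by $(\mathrm A_{r-1})$. ∎

Iterate (6) from $r=d$ down to $r=1$. For $g\in\mathcal M_d$ and rectangles $R_l=\prod_q\Delta_{lq}$ we obtain
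$$\lim_{n\to\infty}E\prod_{l=1}^mX_n(g1_{R_l})=\sum_pc_p(g)\prod_{q=1}^d\prod_{\{l,l'\}\in p_q}|\Delta_{lq}\cap\Delta_{l'q}|.\tag{7}$$

## 4. Convergence in law

Carleman's condition fails for Gaussian chaos of order at least three, so (7) does not directly give convergence in law. We prove a conditional convergence instead.

**Proposition 3.** *Let $0\le r\le d$, let $\varphi_1,\dots,\varphi_m\in\mathcal S_r$, and let $H:\mathbb R^m\to\mathbb C$ be bounded and continuous. Then*
$$E_0^1\cdots E_0^r\,H(X_n(\varphi_1),\dots,X_n(\varphi_m))$$
*converges in $L^1$ as $n\to\infty$. For $r=d$, the limit is invariant under the action.*

*Proof.* We use induction on $r$, the case $r=0$ being trivial. On any cube, $H$ is a uniform limit of trigonometric polynomials that are bounded on $\mathbb R^m$ by $\|H\|_\infty+1$. By (2) and the linearity of $X_n$, it therefore suffices to treat $e^{\mathrm iX_n(\varphi)}$.

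Write $\varphi=\sum_l\psi_l\otimes1_{\Delta_l}$ with disjoint $\Delta_l$, and put $F_l=X_{n'}(\psi_l)$. By $(\mathrm B_r)$ with $s=0$ and by (3),
$$\big\|E_0^re^{\mathrm iX_n(\varphi)}-e^{-V_{n'}/2}\big\|_1\to0,\qquad V_{n'}=\sum_l|\Delta_l|E(F_l^2\mid\mathcal I_r).\tag{8}$$
Let $V_{n',N}=\sum_l|\Delta_l|A_{(0,N]}(F_l^2)$. By $(\mathrm B_r)$ again,
$$\lim_{N\to\infty}\limsup_{n'\to\infty}\big\|e^{-V_{n'}/2}-e^{-V_{n',N}/2}\big\|_1=0.$$
For fixed $N$, $e^{-V_{n',N}/2}$ is a bounded continuous function of the finitely many variables $X_{n'}(U_{je_r}\psi_l)$, $j\in[N]$. Also $U_{je_r}\psi_l\in\mathcal S_{r-1}$. By induction, $E_0^1\cdots E_0^{r-1}e^{-V_{n',N}/2}$ converges in $L^1$. Thus $E_0^1\cdots E_0^re^{\mathrm iX_n(\varphi)}$ is Cauchy in $L^1$.

For $r=d$, the function $E_0^1\cdots E_0^{d-1}e^{-V_{n'}/2}$ is $T_{e_d}$-invariant. By (8), so is the limit. The order of the coordinates is arbitrary, so the limit is invariant under every generator. ∎

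For a real step function $h$ on $(0,\infty)^d$, define $X_n(Dh)$ by the same formula as before. We have $D^M\in\mathcal M_d$ and $D^M\to D$ in $L^2$. By orthogonality,
$$\lim_n\|X_n(Dh)-X_n(D^Mh)\|_2=\|D-D^M\|_2\|h\|_2.\tag{9}$$
Hence Proposition 3 gives
$$E\big(e^{\mathrm iX_n(Dh)}\mid\mathcal F_0\big)\text{ converges in }L^1\text{ to an invariant function.}\tag{10}$$

By tightness and the Cramér–Wold device, $(X_n(Dh))_h$ converges in finite-dimensional distributions to a linear process $(X(h))_h$. By (2) and (9), the squares are uniformly integrable along any sequence $n\to\infty$. So $EX(h)^2=\sigma^2\|h\|_2^2$, and $X$ extends continuously to $L^2(\mathbb R_+^d)$.

Let $X^M$ be the limit associated with $D^M$. By (9),
$$\big|Ee^{\mathrm iX(h)}-Ee^{\mathrm iX^M(h)}\big|\le\|D-D^M\|_2\|h\|_2,\qquad h\in L^2(\mathbb R_+^d).\tag{11}$$

## 5. Proof of Theorem A

**Rotation invariance.** We check the hypothesis of (T3). By (11) we may assume that $D$ is bounded.

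Fix step functions $h_1,\dots,h_m$ on $(0,\infty)^{d-1}$, and put $F_l=X_{n'}(Dh_l)$. Along some sequence $n'\to\infty$, the nonnegative definite matrices $(E(F_lF_{l'}\mid\mathcal I_d))_{l,l'}$ converge in law to a random matrix $\Sigma$. For step functions $u_1,\dots,u_m$ on $(0,\infty)$, $(\mathrm B_d)$ and (3) give
$$E\exp\Big(\mathrm iX\Big(\sum_lh_l\otimes u_l\Big)\Big)=E\exp\Big(-\frac12\sum_{l,l'}\langle u_l,u_{l'}\rangle\Sigma_{ll'}\Big).$$
By continuity this holds for all $u_l\in L^2(\mathbb R_+)$. The right side is unchanged when one orthogonal operator is applied to all the $u_l$. The sums $\sum_lh_l\otimes u_l$ are dense, so the law of $X$ is invariant under rotations in the last coordinate. The same argument applies to every coordinate.

By (T3), $X$ has the law of $\Xi_\alpha$, and (1) gives $E\|\alpha\|^2=\sigma^2$. Since $W_n^D(t)=X_n(D1_{(0,t]})$, (T1) gives $W_n^f\Rightarrow\mathbb W_\alpha$.

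**The ergodic case.** Now the limit in (10) is the constant $\chi(h)=Ee^{\mathrm iX(h)}$. Let $h$ be a step function supported in $(0,R]^d$, with $R\in\mathbb N$, and let $h'=h(\cdot-R\mathbf 1)$. Then $X_n(Dh)$ is $\mathcal F_{Rn}$-measurable and $X_n(Dh')=U_{Rn}X_n(Dh)$. Therefore
$$Ee^{\mathrm iX_n(Dh')-\mathrm iX_n(Dh)}=E\Big[e^{-\mathrm iX_n(Dh)}\,U_{Rn}E\big(e^{\mathrm iX_n(Dh)}\mid\mathcal F_0\big)\Big]\to|\chi(h)|^2.$$
Given $\alpha$, the variables $\Xi_\alpha(h)$ and $\Xi_\alpha(h')$ are independent and identically distributed, because they use disjoint translated parts of each noise. Thus
$$E\big|E(e^{\mathrm i\Xi_\alpha(h)}\mid\alpha)\big|^2=|\chi(h)|^2.$$
This conditional expectation has mean $\chi(h)$, so it equals $\chi(h)$ almost surely. Choose a value $a$ of $\alpha$ for which this holds for a countable dense set of $h$. Then $X$ has the law of $\Xi_a$.

**The converse.** Take independent standard normal variables $\varepsilon^L_{k,u}$, where $\emptyset\neq L\subset[d]$, $k\in\mathbb N$ and $u\in\mathbb Z^L$. Let $T_i$ shift $u$ by $i_L$, and let $\mathcal F_i=\sigma(\varepsilon^L_{k,u}:u\le i_L)$. By independence the filtration is commuting. The action is ergodic because $T_{\mathbf 1}$ is mixing. The function
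$$f=\sum_\kappa a(\kappa)\prod_{(L,k)\in\kappa}\varepsilon^L_{k,0}$$
satisfies $P_0f=f$. The process $W_n^f$ has exactly the law of $t\mapsto\mathbb W_a(\lfloor n\cdot t\rfloor/n)$, so $W_n^f\Rightarrow\mathbb W_a$.

To obtain $E(f\mid\mathcal P)=0$ we pass to a factor. For $z\in\{\pm1\}^d$, let $S_z$ multiply each $\varepsilon^L_{k,u}$ by $\prod_{q\in L}z_q$. These maps preserve $\mathbb P$ and each $\mathcal F_i$, and commute with the action. Also $f\circ S_z=z_1\cdots z_d\,f$.

Let $\mathcal A'$ consist of the sets invariant under all $S_z$ with $z_1\cdots z_d=1$. The operator $E(\cdot\mid\mathcal A')$ is an average over these maps, so it commutes with every $E(\cdot\mid\mathcal F_i)$. Hence $(\mathcal F_i\cap\mathcal A')$ is a commuting filtration of the ergodic factor $\mathcal A'$, and $f$ is an orthomartingale difference for it.

A function invariant under all generators except $T_{e_q}$ depends only on $\varepsilon^{\{q\}}$, since $T_{\mathbf 1-e_q}$ is mixing on the other variables. If it is also $\mathcal A'$-measurable, it is invariant under every $S_z$, because the sign of $z_1\cdots z_d$ can be changed without changing $z_q$. So $S_{(-1,1,\dots,1)}$ fixes every set of the product factor of $\mathcal A'$, and it sends $f$ to $-f$. The projection of $f$ on that factor is therefore zero. ∎

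## 6. Proof of Theorem B

A *chaos family* of dimension $d$ is a finite family $(\Xi_{a_1},\dots,\Xi_{a_m})$, with deterministic coefficients, built from the same noises.

**Lemma 4.** *Two chaos families with the same mixed moments have the same law.*

*Proof.* For $d=1$ the families are Gaussian. Assume the result in dimension $d-1$. Fix orthonormal $u_1,\dots,u_N\in L^2(\mathbb R_+)$, and put $Y_{lj}(h)=\Xi_{a_l}(h\otimes u_j)$ for $h\in L^2(\mathbb R_+^{d-1})$. By density, it suffices to show that the mixed moments determine the law of $Y=(Y_{lj})$.

For $\emptyset\ne L\subset[d-1]$, the processes $\eta^L_k$ and $\eta_k^{L\cup\{d\}}(\cdot\otimes u_j)$ are independent white noises. They are independent of the normal variables $\eta^{\{d\}}_k(u_j)$. After relabelling, $Y$ is thus a chaos family of dimension $d-1$ with a random coefficient vector $\beta$ independent of its noises. The entries of $\beta$ are affine in the $\eta^{\{d\}}_k(u_j)$, and $E\|\beta\|^2<\infty$. By Fernique's theorem, $\rho=\|\beta\|^2$ has an exponential moment.

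Let $\mu=(\mu_1,\mu_2,\dots)$ list the conditional mixed moments of $Y$ given $\beta$, at indicators of rational rectangles. By (1) they determine all its conditional mixed moments. They have three further properties.

* By (1), $\rho$ is a finite sum of some of the $\mu_i$.
* By (1), $|\mu_i|\le C_i(1+\rho)^{C_i}$ for constants $C_i$.
* A product $\mu_i\mu_j$ is again in the list. Indeed, translating the rectangles of $\mu_j$ far along the diagonal makes the two groups of factors conditionally independent.

Let $Q$ be a polynomial in finitely many $\mu_i$. By these properties, all the numbers $E(Q\rho^k)$ are determined by the mixed moments of the original family. The signed measure $E(Q;\rho\in\cdot)$ has an exponential moment, so it is determined by these numbers. Hence $E(Q;\rho\le R)$ is determined for all $Q$ and $R$. Each $\mu_i$ is bounded on $\{\rho\le R\}$. By the Weierstrass theorem, and letting $R\to\infty$, the law of $\mu$ is determined.

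Given two families with the same moments, we can therefore couple their vectors $\beta,\beta'$ so that $\mu(\beta)=\mu(\beta')$ almost surely. By induction the conditional laws of $Y$ and $Y'$ agree almost surely. So their laws agree. ∎

**Proof of (i).** By Section 5, $X^M$ has the law of some $\Xi_{a^M}$ with $\|a^M\|=\|D^M\|_2\le\sigma$. By (2), its mixed moments at rectangles are given by (7) with $g=D^M$. By (1) and (11), they converge to those of $\Xi_a$.

Given $p$, number the pairs in each $p_q$. Take $\Delta_{lq}=((j-1)/m,j/m]$ when $l$ lies in the $j$-th pair of $p_q$. Only the term $p$ then survives in (7). Thus $c_p(D^M)$ converges, and its limit is a fixed multiple of a mixed moment of increments of $\mathbb W_a$ in $[0,1]^d$.

Passing to the limit in (7) gives the moment formula, for all rectangles. Conversely, this formula and (1) determine all mixed moments of $\Xi_a$ from the $c_p(D)$. By Lemma 4 they determine its law.

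**Proof of (ii).** We use an elementary fact.

(∗) *Let $(x_k^N)_k$ and $(x_k)_k$ be nonnegative and nonincreasing. If $\sum_k(x_k^N)^m\to\sum_kx_k^m<\infty$ for all integers $m\ge2$, then $x^N_k\to x_k$ for each $k$.*

Indeed, $x_k^N\le Ck^{-1/2}$. By dominated convergence, every pointwise subsequential limit has the same power sums as $(x_k)$ for $m\ge3$. These power sums determine the terms successively, by letting $m\to\infty$.

Fix $J$, and drop it from $G_N^J$ and $\Gamma_J$. For $u,v\in\mathbb N$, let $Z_{uv}$ be the value of $\Xi_a$ at the indicator of $(u-1,u]^J\times(v-1,v]^{J^c}$. For $m\ge2$, with the index $m+1$ read as $1$, we claim that
$$E\prod_{u=1}^mZ_{u,u}Z_{u,u+1}=\tau_m(a):=\sum_ks_k(a_J)^{2m}.\tag{12}$$
By (1) we may assume that $a$ has finite support. Write
$$Z_{uv}=\langle\xi_u,a_J\zeta_v\rangle+Z'_{uv}.$$
Here $\xi_u(\kappa)=\prod_{(L,k)\in\kappa}\eta^L_k(1_{(u-1,u]^L})$ for $\kappa\in K_J$, and $\zeta_v$ is defined likewise on $K_{J^c}$.

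Each monomial of $Z'_{uv}$ has a Gaussian factor whose block meets both $J$ and $J^c$. This factor occurs in no other $Z_{u'v'}$. The $2m$ index pairs in (12) are distinct, so the terms $Z'_{uv}$ contribute nothing. The vectors $\xi_u,\zeta_v$ are independent, and each has orthonormal coordinates. The expectation is therefore $\operatorname{tr}((a_J^*a_J)^m)$, which proves (12).

Suppose that $D$ is bounded. By (7) and (T2), the left side of (12) is the limit of
$$\operatorname{Av}_{x_u\in[N']^J,\ y_u\in[N]^{J^c}}E\prod_{u=1}^mU_{x_u}\big(U_{y_u}D\cdot U_{y_{u+1}}D\big)$$
as $N,N'\to\infty$ jointly. Let $N'\to\infty$ first. The mean ergodic theorem gives $E\operatorname{tr}(G_N^m)\to\tau_m(a)$.

Apply the same argument to two copies of the product in (12), on disjoint sets of indices. These copies are independent, so $E[(\operatorname{tr}G_N^m)^2]\to\tau_m(a)^2$. Hence $\operatorname{tr}G_N^m\to\tau_m(a)$ in $L^2$. By (∗), applied along almost surely convergent subsequences, $\gamma_k(G_N)\to s_k(a_J)^2$ in probability. The eigenvalues are bounded by $\|D\|_\infty^2$, so (ii) holds for bounded $D$.

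For general $D$, write $G_N(g)$ for the matrix built from $g$ in place of $D$. The conditional Minkowski inequality and the min–max principle give
$$\big|\gamma_k(G_N(D))^{1/2}-\gamma_k(G_N(D^M))^{1/2}\big|\le\big(\operatorname{tr}G_N(D-D^M)\big)^{1/2}.$$
The right side has $L^2$ norm $\|D-D^M\|_2$ for every $N$. By (12) and the convergence of moments in (i), $\tau_m(a^M)\to\tau_m(a)$. So $s_k(a_J^M)\to s_k(a_J)$ by (∗). It follows that $\gamma_k(G_N)^{1/2}\to s_k(a_J)$ in $L^2$, which proves (ii). ∎

## 7. Proofs of Theorem C and Corollary D

**Proof of Theorem C.** Consider the further condition

(d) $a_J=0$ for all $\emptyset\ne J\subsetneq[d]$.

It says that $a(\kappa)=0$ whenever $\kappa$ has at least two blocks. Then $\mathbb W_a$ is a linear combination of the independent sheets $B_k^{[d]}$, so (d) implies (a). Clearly (a) implies (b).

Assume (b), so that $\mathbb W_a(\mathbf 1)$ has the law of $\sigma Z$ with $Z$ standard normal. Let $\kappa$ have $r\ge2$ blocks, and condition $\mathbb W_a(\mathbf 1)$ on the variables $B^L_k(\mathbf 1)$, $(L,k)\in\kappa$. Every other monomial contains an independent centred factor, so only the term $\kappa$ remains. Jensen's inequality gives
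$$|a(\kappa)|\,\|Z\|_w^r\le\sigma\|Z\|_w\qquad\text{for all }w<\infty.$$
Letting $w\to\infty$ gives $a(\kappa)=0$. So (b) implies (d).

It remains to show, for each fixed $J$, that $a_J=0$ if and only if
$$b_N:=\operatorname{Av}_{y,y'}\|\Gamma(y,y')\|_1\to0.$$
By Theorem B(ii), $a_J=0$ is equivalent to $E\gamma_1(G_N)\to0$. We have
$$\operatorname{Av}_{y,y'}|\Gamma(y,y')|\le(\operatorname{tr}G_N^2)^{1/2}\le(\gamma_1(G_N)\operatorname{tr}G_N)^{1/2}.$$
Hence $b_N\le\sigma(E\gamma_1(G_N))^{1/2}$, which gives one direction.

For the other, split the indices $y$ according to whether $\Gamma(y,y)\le R$. The norm of a nonnegative definite block matrix is at most the sum of the norms of its diagonal blocks. On the first block $|\Gamma|\le R$, and we bound its norm by its Hilbert–Schmidt norm. We bound the norm of the second block by its trace. Since $\Gamma(y,y)=U_y\Gamma(0,0)$, this gives
$$E\gamma_1(G_N)\le(Rb_N)^{1/2}+E\big[\Gamma(0,0)1_{\{\Gamma(0,0)>R\}}\big].$$
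If $b_N\to0$, let $N\to\infty$ and then $R\to\infty$. ∎

**Proof of Corollary D.** Suppose that $\mathcal N_{J^c}=\{0\}$, and put $Q=\prod_{q\in J^c}P^q_0$. This operator commutes with $U_x$ for $x\in\mathbb Z^J$, hence with $E(\cdot\mid\mathcal I_J)$. Their product maps $L^2$ into $\mathcal N_{J^c}$. So it vanishes on $L^2$, and by continuity on $L^1$.

Let $y,y'\in\mathbb Z^{J^c}$ differ in every coordinate, and put $g=U_{-(y\vee y')}(U_yD\cdot U_{y'}D)$. For each $q\in J^c$, one factor of $g$ is fixed by $P^q_0$ and the other is $\mathcal F^q_{-1}$-measurable. Thus $Qg=g$, and so $\Gamma_J(y,y')=0$.

The remaining pairs form a proportion $O(1/N)$ and satisfy $\|\Gamma_J(y,y')\|_1\le\sigma^2$. By the previous proof $a_J=0$, and so its transpose $a_{J^c}$ is zero too. This proves sufficiency.

Conversely, let $g\in\mathcal N_J$ and $g'\in\mathcal N_{J^c}$ be nonzero. By truncating and projecting, we may take both bounded. A $T_{e_q}$-invariant function $h\in L^2$ is $\mathcal F^q_{-1}$-measurable, because $\|h-E^q_lh\|_2$ does not depend on $l$ and tends to zero as $l\to\infty$. It follows that $f=gg'$ satisfies $P_0f=f$. So (H) holds, with $D=f$.

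The function $E(g^2\mid\mathcal I_J)$ is invariant under the whole action, hence equals $\|g\|_2^2$. Thus $\Gamma_J(y,y')=\|g\|_2^2\,U_yg'\,U_{y'}g'$, and
$$\operatorname{Av}_{y,y'}\|\Gamma_J(y,y')\|_1=\|g\|_2^2\,E\big(\operatorname{Av}_y|U_yg'|\big)^2\ge\|g\|_2^2\|g'\|_1^2>0.$$
By Theorem C, the limit is not a Brownian sheet. ∎

## References

[A] T. Austin, On the norm convergence of non-conventional ergodic averages, *Ergodic Theory Dynam. Systems* 30 (2010), 321–338.

[CDM] C. Cuny, J. Dedecker, F. Merlevède, On the weak invariance principle for random fields with commuting filtrations under $\mathbb L^1$-projective criteria, arXiv:2503.20380.

[CDV] C. Cuny, J. Dedecker, D. Volný, A functional CLT for fields of commuting transformations via martingale approximation, *Zap. Nauchn. Sem. POMI* 441 (2015).

[G] D. Giraudo, Invariance principle via orthomartingale approximation, *Stoch. Dyn.* 18 (2018); arXiv:1702.08288.

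[GLV] D. Giraudo, E. Lesigne, D. Volný, On the limit in the CLT for a field of martingale differences with respect to a completely commuting invariant filtration, *Ann. H. Lebesgue* 9 (2026), 185–204; arXiv:2405.14447.

[K95] O. Kallenberg, Random arrays and functionals with multivariate rotational symmetries, *Probab. Theory Related Fields* 103 (1995), 91–141.

[K05] O. Kallenberg, *Probabilistic Symmetries and Invariance Principles*, Springer, 2005.

[M] D. L. McLeish, Dependent central limit theorems and invariance principles, *Ann. Probab.* 2 (1974), 620–628.

[T] T. Tao, Norm convergence of multiple ergodic averages for commuting transformations, *Ergodic Theory Dynam. Systems* 28 (2008), 657–688.

[V15] D. Volný, A central limit theorem for fields of martingale differences, *C. R. Math. Acad. Sci. Paris* 353 (2015), 1159–1163.

[V19] D. Volný, On limit theorems for fields of martingale differences, *Stochastic Process. Appl.* 129 (2019), 841–859.

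[V26] D. Volný, On convergence to non normal laws for ergodic random fields, arXiv:2605.31085.

[VW] D. Volný, Y. Wang, An invariance principle for stationary random fields under Hannan's condition, *Stochastic Process. Appl.* 124 (2014), 4012–4029.

[WW] Y. Wang, M. Woodroofe, A new condition for the invariance principle for stationary random fields, *Statist. Sinica* 23 (2013), 1673–1696.
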